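\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}

\title{Steepest chords and a short proof of the interior\\
curvature estimate for $\sigma_k/\sigma_{k-2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han and Ma proved an interior curvature estimate for graphs with
$\sigma_k(\kappa)/\sigma_{k-2}(\kappa)=1$ and $\kappa\in\Gamma_k$, for
$3\le k<n$. We give a short proof. It is the classical Pogorelov
computation, with an explicit cutoff built from the slopes of chords of the
graph. The proof covers all $2\le k\le n$, gives an explicit dependence on
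the radius, and allows a variable right-hand side.
\end{abstract}

\section{Introduction}

Let $\kappa_1\ge\dots\ge\kappa_n$ be the principal curvatures of the graph
$\Sigma\subset\R^{n+1}$ of a function $u$, with the sign that makes them
nonnegative for convex $u$. Let $\sigma_j$ be the elementary symmetric
polynomials, with $\sigma_0=1$ and $\sigma_{-1}=0$, and let
$\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$.

\begin{theorem}\label{main}
Let $2\le k\le n$, $K\ge1$ and $0<\rho\le1$. Suppose that
$u\in C^4(B_{2\rho})$ satisfies
\[
 \kappa\in\Gamma_k,\qquad
 \frac{\sigma_k(\kappa)}{\sigma_{k-2}(\kappa)}=1,\qquad
 |Du|\le K\qquad\text{in }B_{2\rho}\subset\R^n .
\]
Then $|\kappa(0)|+|D^2u(0)|\le\exp(C/\rho^2)$, where $C=C(n,K)$.
\end{theorem}

For a solution in $B_R$, apply this around each point of $B_{R/2}$ with
$\rho=\min\{1,R/4\}$. The result is
\[
 \sup_{B_{R/2}}|\kappa|+\sup_{B_{R/2}}|D^2u|\le C(n,R,K),
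\]
which for $3\le k<n$ is the theorem of Han and Ma \cite[Theorem 1.1]{HM}.

\paragraph{Previous results.}
Sheng, Urbas and Wang \cite{SUW} proved interior curvature bounds for
solutions with affine boundary values. For the scalar curvature equation
($k=2$), the purely interior estimate is due to Guan and Qiu \cite{GQ} under
a lower bound on $\sigma_3$, to Qiu \cite{Q} for $n=3$, to Fan and Shankar
\cite{FS} for $n=4$, and to Qiu and Yan \cite{QY} in all dimensions. Liu
\cite{L1} treated $k=n$, and Wang \cite{W} treated $3\le k<n$ under stronger
convexity assumptions. For $\sigma_k/\sigma_l$ with $k-l\ge3$ there are
singular solutions \cite{U,L2}.

To my knowledge, \cite{HM} contains the only proof for $3\le k<n$ on the
whole cone $\Gamma_k$. It follows the separation method of Li and Wu
\cite{LW} in the geometric form of \cite{QY}. One solves a Dirichlet problem
for a second graph, proves a gradient estimate for it, and derives a Jacobi
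inequality for the distance between the graphs from a compression
inequality. An integral argument bounds this distance below at one point, a
doubling argument propagates the bound, and a two-surface Pogorelov estimate
finishes the proof. For the Hessian equation $\sigma_2(D^2u)=f$, Hung, Liu
and Trudinger \cite{HLT} have given a direct proof of the interior estimate
by a three-point maximum principle. Their theorems do not cover curvature
equations or the quotients considered here.

\paragraph{What is new.}
We need no second graph, Jacobi inequality, integral estimate, doubling or
limiting argument. Put
\[
 m=n-k+1,\qquad\text{so that }1\le m\le n-1 .
\]
Call a quadratic form $H$ on $\R^{n+1}$ \emph{$m$-convex} if its trace
$\tr_VH$ over every $m$-dimensional subspace $V$ is nonnegative. The proof
rests on two observations.

First, the cutoff in the Pogorelov computation need not come from an
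admissible graph. It is enough that its ambient Hessian be bounded and
$m$-convex (Lemma~\ref{linear}).

Second, such a cutoff can be written down (Proposition~\ref{cutoff}). From a
point of $\Sigma$, take the steepest chord near a given coordinate
direction, with a penalty on its horizontal length $r$ that varies at a small
rate $\delta$ in $\log r$. At the far end of the chord, $\Sigma$ is touched
from above by a hypersurface that is almost a cone. Its curvature along the
chord is therefore at most $C\delta/r$. The equation then forces the trace of
the curvature over any $m$-plane transverse to the chord to be at least
$cr/\delta$ (Lemma~\ref{trace}). A slope is a height divided by $r$, so the
maximal slope is a bounded function whose Hessian has trace at least
$c/\delta$ over such planes. For small $\delta$ this pays for the
localization.

\paragraph{Sources of ideas.}
The computation in Section~\ref{pog} is that of \cite{SUW}; see also
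\cite{CNS2,CW}. Reducing an interior estimate to the construction of a
Pogorelov cutoff is the strategy of Mooney \cite{M} and of \cite{LW}.
Comparing graphs at two different base points is central in \cite{QY}.
A logarithmic profile along a chord, combined with a matrix inequality
exploiting an upper bound in one direction, appears in \cite{HLT} for
$\sigma_2(D^2u)$. Bounded functions with arbitrarily large Hessian traces are
a real analogue of Catlin's property (P) \cite{C}.

\section{Standard facts}

Throughout, $c$ and $C$ denote positive constants depending only on $n$ and
$K$. Matrix norms are Hilbert--Schmidt norms, and $E_1,\dots,E_{n+1}$ is the
standard basis of $\R^{n+1}=\R^n\times\R$.

Let $F=(\sigma_k/\sigma_{k-2})^{1/2}$ and $F_i=\partial F/\partial\kappa_i$,
and let $\kappa|i$ denote $\kappa$ with its $i$th entry deleted. We use the
following classical facts (see \cite{CNS1,T}). The cone $\Gamma_k$ is convex
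and is preserved when entries are increased. On $\Gamma_k$, the function $F$
is concave with $F_i>0$, and $\sigma_j(\kappa|i)>0$ for $0\le j<k$. By
Newton's inequalities, $\sigma_j/\sigma_{j-1}$ is nonincreasing in $j$ for
$1\le j\le k$. Symmetry, concavity, homogeneity and $\sigma_1,\sigma_2>0$ give
\begin{equation}\label{basic}
 F_1\le\dots\le F_n,\qquad \sum F_i\kappa_i=F,\qquad
 \sum F_i\ge F(1,\dots,1),\qquad |\kappa|\le\sigma_1\le n\kappa_1 .
\end{equation}

Let $\theta=(1+|Du|^2)^{-1/2}\in[\frac1{2K},1]$, let $\nu=\theta\,(Du,-1)$ be
the downward unit normal, and let $h$ be the second fundamental form. We
write $D$ for Euclidean derivatives, and $\nabla$ or subscripts for covariant
derivatives on $\Sigma$. For a function $P$ on an open subset of $\R^{n+1}$,
\begin{equation}\label{gauss}
 \nabla^2P=D^2P|_{T\Sigma}-(DP\cdot\nu)\,h .
\end{equation}
In an orthonormal principal frame $e_1,\dots,e_n$ at a point, put
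\[
 L\varphi=\sum F_i\varphi_{ii},\qquad \cE=\sum F_i\kappa_i^2 .
\]
Differentiating $F=1$ once and using the Codazzi equations gives
\begin{equation}\label{angle}
 L\theta=-\cE\theta,\qquad\text{while}\quad
 |\theta_i|=|\kappa_i\,e_i\cdot E_{n+1}|\le|\kappa_i| .
\end{equation}
Differentiating twice and using
$h_{11ii}=h_{ii11}+\kappa_1^2\kappa_i-\kappa_1\kappa_i^2$ gives
\begin{equation}\label{simons}
 \sum_iF_ih_{11ii}\ \ge\ \kappa_1^2-\kappa_1\cE
 +2\sum_{i:\,\kappa_i<\kappa_1}\frac{F_i-F_1}{\kappa_1-\kappa_i}\,h_{11i}^2 .
\end{equation}
Here one uses the formula \cite[Theorem 5.1]{A} for the second derivative of
$F$, as a function of symmetric matrices, in the direction $B=\nabla_1h$:
\[
 \sum_{i,j}\frac{\partial^2F}{\partial\kappa_i\partial\kappa_j}B_{ii}B_{jj}
 +2\sum_{i<j}\frac{F_i-F_j}{\kappa_i-\kappa_j}B_{ij}^2 .
\]
The quotient is a limit when $\kappa_i=\kappa_j$. By concavity, the first sum
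and each term of the second are nonpositive.

\section{Two algebraic lemmas}

\begin{lemma}\label{trace}
Let $H$ be a quadratic form on $\R^{n+1}$ with eigenvalues
$b\ge\lambda_1\ge\dots\ge\lambda_n$, where $\lambda\in\Gamma_k$. Let $V$ be
an $m$-dimensional subspace and $g=\tr_VH$. Then $g>0$, and
\[
 g\,H(\omega,\omega)+g^2|\omega|^4\ \ge\ F(\lambda)^2
 \qquad\text{whenever }\dist(\omega,V)=1 .
\]
\end{lemma}

\begin{proof}
Put $s=F(\lambda)$ and $\lambda'=(\lambda_{k-1},\dots,\lambda_n)\in\R^{m+1}$.
For $t\ge\lambda_1$, the vector $\lambda^t=(t,\dots,t,\lambda')\in\R^n$ lies
in $\Gamma_k$, and $F(\lambda^t)\ge s$. As $t\to\infty$, we have
$t^{2-k}\sigma_{k-2+j}(\lambda^t)\to\sigma_j(\lambda')$ for $j=0,1,2$. Hence
$\sigma_1(\lambda')\ge0$ and $\sigma_2(\lambda')\ge s^2$, that is,
\[
 \sigma_1(\lambda')-\sqrt{2s^2+|\lambda'|^2}\ge0 .
\]
The left side is increasing in each entry of $\lambda'$. Let $S$ be the
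restriction of $H$ to the $(m+1)$-dimensional space $V+\R\omega$. By the
min--max principle, the eigenvalues of $S$ are termwise at least the $m+1$
smallest eigenvalues of $H$, which are the entries of $\lambda'$. So
$\tr S\ge\sqrt{2s^2+|S|^2}$.

Let $e$ be the component of $\omega$ orthogonal to $V$, a unit vector. Write
$S=\alpha\,e\otimes e+T$ with $T(e,e)=0$. The last inequality reads
$\alpha+g\ge\sqrt{2s^2+\alpha^2+|T|^2}$. Thus $g>0$ and
$2\alpha g\ge2s^2+|T|^2-g^2$. Since
$H(\omega,\omega)\ge\alpha-|T||\omega|^2$,
\[
 2g\,H(\omega,\omega)\ge2s^2-g^2+|T|^2-2g|T||\omega|^2
 \ge2s^2-g^2-g^2|\omega|^4 .
\]
The lemma follows because $|\omega|\ge1$.
\end{proof}

\begin{lemma}\label{linear}
Let $\kappa\in\Gamma_k$ with $F(\kappa)=1$. Let $\mu_1,\dots,\mu_n\le M$ be
real numbers, any $m$ of which have nonnegative sum. Then
$\sum F_i\mu_i\ge-CM(1+\sqrt{\cE})$.
\end{lemma}

\begin{proof}
Let $J$ index the $m$ smallest $\mu_i$, and let
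$\mu=\max_{i\in J}\mu_i\in[0,M]$. Since $0<F_i\le F_n$,
\[
 \sum_iF_i(\mu_i-\mu)\ge F_n\sum_{i\in J}(\mu_i-\mu)\ge-mF_n\mu .
\]
So it suffices to show that $mF_n-\sum F_i\le C(1+\sqrt\cE)$.

When $F=1$ we have
$2\sigma_{k-2}F_i=\sigma_{k-1}(\kappa|i)-\sigma_{k-3}(\kappa|i)$. The
identities $\sum_i\sigma_j(\kappa|i)=(n-j)\sigma_j$ and
$\sigma_{k-1}=\sigma_{k-1}(\kappa|n)+\kappa_n\sigma_{k-2}(\kappa|n)$ then give
\[
 2\sigma_{k-2}\Bigl(mF_n-\sum F_i\Bigr)
 =-m\kappa_n\sigma_{k-2}(\kappa|n)-m\sigma_{k-3}(\kappa|n)+(m+2)\sigma_{k-3}.
\]
Here $0<\sigma_{k-2}(\kappa|n)\le\sum_i\sigma_{k-2}(\kappa|i)=(m+1)\sigma_{k-2}$,
and the middle term is nonpositive. Also $\sigma_{k-3}\le\sigma_{k-2}$: this is
trivial for $k=2$, and for $k\ge3$ Newton's inequalities give
$(\sigma_{k-2}/\sigma_{k-3})^2\ge\sigma_k/\sigma_{k-2}=1$. Hence
$mF_n-\sum F_i\le C(1+|\kappa_n|)$. Finally,
$\cE\ge F_n\kappa_n^2\ge c\,\kappa_n^2$ by \eqref{basic}.
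\end{proof}

\section{The cutoff}

Let $u$ be as in Theorem~\ref{main}, and let $\Sigma_\rho$ be the set of
points $X=(x,u(x))$ with $|x|\le\rho$.

\begin{proposition}\label{cutoff}
There are a continuous function $\eta$ on $\Sigma_\rho$ and a number
$1\le M\le\exp(C/\rho^2)$ with the following properties.
\begin{enumerate}
\item[(i)] $\eta\le C$ everywhere, $\eta\ge1$ at $x=0$, and $\eta<0$ where
$|x|=\rho$.
\item[(ii)] For each $X\in\Sigma_\rho$ there is a $C^2$ function $P$, defined
near $X$ in $\R^{n+1}$, such that $P\le\eta$ on $\Sigma_\rho$ near $X$ and
\[
 P(X)=\eta(X),\qquad |DP(X)|+|D^2P(X)|\le M,\qquad
 D^2P(X)\text{ is $m$-convex}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $0<\delta\le\rho/2$, to be fixed in Step 4. No constant $c$ or $C$ will
depend on $\delta$.

\medskip\noindent\emph{Step 1: steepest chords.}
On the interval $I=[\delta e^{-2/\delta},\delta]$ define
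\[
 \chi(r)=3K\bigl(1+\delta\log(r/\delta)\bigr)^2 .
\]
This function vanishes at $r_0=\delta e^{-1/\delta}$, equals $3K$ at both ends
of $I$, and satisfies $|r\chi'|+|r^2\chi''|\le C\delta$. For $1\le j\le n$ and
$Z=(z,z_{n+1})$ with $|z|\in I$, put
\[
 \psi_j(Z)=\frac{z_{n+1}}{|z|}-8nK\Bigl|\frac z{|z|}-E_j\Bigr|^2-\chi(|z|).
\]
For $X=(x,u(x))\in\Sigma_\rho$, put
\[
 \phi_j(X)=\max_{|z|\in I}\ \psi_j\bigl(z,\,u(x+z)-u(x)\bigr).
\]
The function $\phi_j$ is continuous. Every chord has slope in $[-K,K]$, and
$z=r_0E_j$ incurs no penalty, so $|\phi_j|\le K$.

Fix $X$ and $j$. Let $Z=Y-X$, with $Y\in\Sigma$, be a maximizing chord, and
let $r=|z|$. Then $|Z|\le2Kr$. The two penalties add up to at most $2K$, so
$r$ lies in the interior of $I$, and
\begin{equation}\label{direction}
 \Bigl|\frac zr-E_j\Bigr|\le\frac1{2\sqrt n}.
\end{equation}
Write $\psi=\psi_j$, and evaluate its derivatives at $Z$. The first two terms
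of $\psi$ are homogeneous of degree zero in $Z$. Therefore, with
$C_1=C_1(n,K)>0$,
\begin{equation}\label{psi}
 |D^2\psi|\le\frac{C_1}{r^2},\qquad
 |D\psi\cdot Z|=|r\chi'|\le C\delta,\qquad
 |D^2\psi(Z,Z)|=|r^2\chi''|\le C\delta .
\end{equation}

In Steps 1--3, $\theta,\nu,h,\kappa$ are evaluated at the far end $Y$, and
$\xi^\top$ is the orthogonal projection of a vector $\xi$ to $T_Y\Sigma$. The
restriction of $\psi(\,\cdot-X)$ to $\Sigma$ has a local maximum at $Y$, and
$\partial_{n+1}\psi=1/r$. By \eqref{gauss}, the first and second order
conditions are
\begin{equation}\label{max}
 D\psi=-a\nu,\quad a=\frac1{\theta r}\in\Bigl[\frac1r,\frac{2K}r\Bigr],
 \qquad\text{and}\qquad a\,h\le-D^2\psi|_{T_Y\Sigma}.
\end{equation}

\medskip\noindent\emph{Step 2: a lower support function.}
Near $Y$, write $\Sigma=\{Y+\tau-q(\tau)\nu:\tau\in T_Y\Sigma\}$, where
$q(0)=0$, $Dq(0)=0$ and $D^2q(0)=h$. For $X+\xi\in\Sigma_\rho$ with $\xi$
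small, the chord from $X+\xi$ to $Y+\xi^\top-q(\xi^\top)\nu$ is a competitor
in the definition of $\phi_j(X+\xi)$, since $r$ is interior to $I$. Put
$A=2C_1$ and define, for all small $\xi\in\R^{n+1}$,
\[
 P_j(X+\xi)=\exp\Bigl[A\,\psi\Bigl(Z-\bigl(\xi\cdot\nu+q(\xi^\top)\bigr)\nu\Bigr)\Bigr].
\]
Then $P_j\le e^{A\phi_j}$ on $\Sigma_\rho$ near $X$, with equality at $X$. By
the chain rule,
\[
 DP_j(X)=Ae^{A\phi_j(X)}\,a\nu,\qquad D^2P_j(X)=Ae^{A\phi_j(X)}\,H,
\]
where
\[
 H(\xi,\xi)=a\,h(\xi^\top,\xi^\top)+b\,(\xi\cdot\nu)^2,\qquad
 b=Aa^2+D^2\psi(\nu,\nu).
\]
The eigenvalues of $H$ are $b,a\kappa_1,\dots,a\kappa_n$. By \eqref{psi} and
\eqref{max},
\[
 a\kappa_1\le C_1r^{-2}\le b\le Cr^{-2}.
\]
So Lemma~\ref{trace} applies to $H$ with $\lambda=a\kappa$ and $F(\lambda)=a$.
In particular, $D^2P_j(X)$ is $m$-convex. Since $|\kappa|\le n\kappa_1$, we
also have
\begin{equation}\label{size}
 |DP_j(X)|+|D^2P_j(X)|\le Cr^{-2}\le C\delta^{-2}e^{4/\delta}.
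\end{equation}

The chord is almost tangent at $Y$, since
$|Z-Z^\top|=|Z\cdot\nu|=|D\psi\cdot Z|/a\le C\delta r$. Using \eqref{max} and
then \eqref{psi}, we get
\begin{equation}\label{flat}
 H(Z,Z)\le-D^2\psi(Z^\top,Z^\top)+C\delta^2
 \le-D^2\psi(Z,Z)+C\delta\le C\delta .
\end{equation}

\medskip\noindent\emph{Step 3: every $m$-plane is transverse to one of the chords.}
Let $V\subset\R^{n+1}$ be an $m$-dimensional subspace. Since $m\le n-1$, there
is a unit vector $p$ orthogonal to both $V$ and $E_{n+1}$. Choose $j\le n$
with $|p\cdot E_j|\ge1/\sqrt n$, and let $Z,r,a,H$ correspond to this $j$. By
\eqref{direction},
\[
 \dist(Z,V)\ge|z\cdot p|\ge\frac r{2\sqrt n}.
\]
So $\omega=Z/\dist(Z,V)$ satisfies $|\omega|\le C$, and
$H(\omega,\omega)\le C\delta r^{-2}$ by \eqref{flat}. For $g=\tr_VH>0$,
Lemma~\ref{trace} gives
\[
 r^{-2}\le a^2\le C\delta r^{-2}g+Cg^2 .
\]
Since $r\le\delta$, this implies $1\le C(\delta g+\delta^2g^2)$, so
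$g\ge c/\delta$. The other indices contribute nonnegative traces. Thus, with
$c_1=c_1(n,K)>0$,
\begin{equation}\label{gain}
 \tr_V\sum_{j=1}^nD^2P_j(X)\ge\frac{c_1}\delta
 \qquad\text{for every $m$-dimensional }V .
\end{equation}

\medskip\noindent\emph{Step 4: localization.}
Set $\Lambda=(2+ne^{AK})/\rho^2$ and
$\delta=\min\{\rho/2,\ c_1/(2n\Lambda)\}\ge c\rho^2$, and define
\[
 \eta=1+\sum_{j=1}^ne^{A\phi_j}-\Lambda|x|^2,\qquad
 P=1+\sum_{j=1}^nP_j-\Lambda|x|^2 .
\]
Property (i) follows from $|\phi_j|\le K$. Property (ii) follows from
\eqref{size}, \eqref{gain} and $\tr_VD^2|x|^2\le2n$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pog}

Let $\varepsilon=1/(4K)$, so that $\varepsilon\le\theta-\varepsilon\le1$. Let
$X$ be a maximum point on $\Sigma_\rho$ of
\[
 \frac{\eta^3\kappa_1}{\theta-\varepsilon}.
\]
By (i), $\eta(X)>0$ and $|x|<\rho$. Take $P$ as in (ii) and put $N=M/\eta(X)$.
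Choose a principal frame at $X$, and extend $e_1$ to a unit tangent field with
$\nabla e_1=0$ at $X$. Then $h(e_1,e_1)\le\kappa_1$, with equality at $X$,
where its derivatives are $h_{11i}$ and $h_{11ii}$. Put
\[
 v=\log h(e_1,e_1),\qquad w=-\log(\theta-\varepsilon),\qquad \zeta=3\log P .
\]
The sum $v+w+\zeta$ has a local maximum on $\Sigma$ at $X$. At this point,
\begin{equation}\label{first}
 v_i+w_i+\zeta_i=0,\qquad |w_i|\le C\kappa_1,\qquad |\zeta_i|\le3N .
\end{equation}
By \eqref{gauss}, $LP=\sum F_i\,D^2P(e_i,e_i)-DP\cdot\nu$, and by (ii)
Lemma~\ref{linear} applies to $\mu_i=D^2P(e_i,e_i)$. Together with
\eqref{simons} and \eqref{angle}, this gives
\begin{align}
 Lv&\ge\kappa_1-\cE-\sum_iF_iv_i^2
   +\sum_{i:\,\kappa_i<\kappa_1}
    \frac{2\kappa_1(F_i-F_1)}{\kappa_1-\kappa_i}\,v_i^2,\label{Lv}\\
 Lw&=\frac{\theta}{\theta-\varepsilon}\,\cE+\sum_iF_iw_i^2
   \ \ge\ (1+\varepsilon)\cE+\sum_iF_iw_i^2,\label{Lw}\\
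 L\zeta&\ge-CN(1+\sqrt\cE)-\frac13\sum_iF_i\zeta_i^2 .\label{Lz}
\end{align}

Let $G=\{i:F_i\kappa_1^2>16\,\cE\}$. Since $\cE\ge F_1\kappa_1^2$ and
$\cE\ge F_i\kappa_i^2$, each $i\in G$ satisfies $F_1<F_i/16$ and
$|\kappa_i|<\kappa_1/4$. Its coefficient in the last sum of \eqref{Lv} is
therefore at least $2\cdot\frac{15}{16}\cdot\frac45F_i=\frac32F_i$. The other
coefficients in that sum are nonnegative. Adding \eqref{Lv}--\eqref{Lz},
\begin{align*}
 0\ge{}&\kappa_1+\varepsilon\cE-CN(1+\sqrt\cE)\\
 &+\sum_{i\in G}F_i\Bigl(\tfrac12v_i^2+w_i^2-\tfrac13\zeta_i^2\Bigr)
  +\sum_{i\notin G}F_i\Bigl(w_i^2-v_i^2-\tfrac13\zeta_i^2\Bigr).
\end{align*}
By \eqref{first}, the bracket for $i\in G$ equals $\frac16(v_i-2w_i)^2\ge0$.
The bracket for $i\notin G$ equals
$-2w_i\zeta_i-\frac43\zeta_i^2\ge-C(N\kappa_1+N^2)$, and for these indices
$F_i\le16\,\cE/\kappa_1^2$. Using also
$CN\sqrt\cE\le\frac\varepsilon2\cE+C'N^2$, we obtain
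\begin{equation}\label{last}
 0\ge\kappa_1-C(N+N^2)
 +\Bigl(\frac\varepsilon2-\frac{CN}{\kappa_1}-\frac{CN^2}{\kappa_1^2}\Bigr)\cE .
\end{equation}
If the coefficient of $\cE$ is negative, then $\kappa_1\le CN$. Otherwise
$\kappa_1\le C(N+N^2)$. In both cases, at $X$,
\[
 \eta^3\kappa_1\le C(M\eta^2+M^2\eta)\le CM^2 .
\]
Since $X$ is a maximum point and $\eta\ge1$ at $x=0$, it follows that
$\kappa_1(0)\le CM^2\le\exp(C/\rho^2)$. Finally, $|\kappa|\le n\kappa_1$ and
$|D^2u|\le\theta^{-3}|\kappa|$. \qed

\section{Variable right-hand side}

\begin{theorem}
Theorem~\ref{main} remains true for the equation
$\sigma_k(\kappa)/\sigma_{k-2}(\kappa)=f(X)^2$, provided that $f$ is $C^2$
near $\Sigma$, with $K^{-1}\le f\le K$ and $|Df|+|D^2f|\le K$ on $\Sigma$.
\end{theorem}

\begin{proof}
We list every change. In Proposition~\ref{cutoff} we now have
$F(\lambda)=af(Y)\ge a/K$, which only changes $c_1$. Lemma~\ref{linear},
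applied to $\kappa/f$, holds with a different constant, because the $F_i$ are
homogeneous of degree zero. The term $DP\cdot\nu$ in $LP$ is multiplied by
$f$. So \eqref{Lz} is unchanged.

In \eqref{angle}, $L\theta$ acquires the bounded term
$-\nabla f\cdot E_{n+1}$. In \eqref{simons}, $\kappa_1^2$ is replaced by
$f\kappa_1^2+\nabla^2f(e_1,e_1)$. Here
$|\nabla^2f(e_1,e_1)|\le K(1+\kappa_1)\le C\kappa_1$, by \eqref{gauss} and
$\kappa_1F(1,\dots,1)\ge f$. Hence \eqref{last} holds with its first term
$\kappa_1$ replaced by $\kappa_1/K-C$. This gives $\kappa_1\le C(1+N+N^2)$ at
$X$, and so $\eta^3\kappa_1\le CM^2$ as before.
\end{proof}

\end{document}
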